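\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\vd}{\mathsf d}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Qm}{[Q]}

\title{Differential constraints of arbitrary order\\
for the nonlinear wave equation:\\
characteristics, wave interaction and maximal families of solutions}
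\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest proper families of solutions of $\Box u=F(u)$,
$F''\not\equiv0$, in space-time dimension $n\ge4$, namely those that depend on
arbitrary functions of $n-2$ variables. A family may be defined by any number
of analytic differential constraints, of any order and with any nonlinearity.
We prove that its generic member satisfies a single linear constraint of first
order, which solves the linear determining equation. In particular, no
constraint of higher order is in involution with the equation. In $3+1$
dimensions the solutions are of four kinds: invariant under a Lie point
symmetry, constant along the rays of null hyperplanes, light-cone fields of the
cubic equation, and separated solutions of the logarithmic equation. The proof
rests on the resonant interaction of two high-frequency waves inside the
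family.
\end{abstract}

\section{Introduction}
\subsection{The question and the method}
Consider the equation
\begin{equation}\label{eq:main}
  \Box u=F(u),\qquad F''\not\equiv0,
\end{equation}
in Minkowski space of dimension $n\ge4$, with $F$ real analytic on an interval.
Its general solution depends on two functions of $n-1$ variables. Differential
constraints cut out smaller families, whose arbitrary functions have at most
$n-2$ arguments. Kaptsov \cite{K} has constructed many such families for $n=4$
from constraints of the special form
\begin{equation}\label{eq:h}
  h:=Xu+q(x)\,u+q_0(x)=0,\qquad X=X^\mu(x)\,\partial_\mu\neq0 .
\end{equation}
He calls $h$ \emph{admissible} if, for some $\alpha^\nu(x)$ and $\beta(x)$, it
solves the linear determining equation
\begin{equation}\label{eq:LDE}
  \Box h-F'(u)\,h=\alpha^\nu D_\nu h+\beta h
\end{equation}
on all solutions of \eqref{eq:main}. He also points out that the families
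containing arbitrary functions have not been classified.

The obstacle is that nothing bounds the number, the order or the nonlinearity
of the constraints. The Liouville equation in two variables is integrated by a
nonlinear constraint of second order, and the linear wave equation admits
constraints of every order in every dimension. We show that for
\eqref{eq:main}, and for families with functions of $n-2$ variables, the
constraints \eqref{eq:h} are nevertheless the only ones needed.

The idea is as follows. The linearisation of a family about one of its members
has high-frequency solutions whose complex covectors $\xi$ fill a divisor in
the null quadric. A second wave, with covector $\eta$, changes the potential
$F'(u)$, and the response of the first wave has the denominator
$\xi\cdot\eta$. Since the constraints are differential equations, the change in
the constraints is rational in $\xi$ and cannot have a pole at
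$\xi\cdot\eta=0$. This requirement is expressed by one equation
(Lemma~\ref{lem:inter}), from which the rest is derived.

\subsection{Main results}
\begin{enumerate}
\item \emph{Maximal families are of first order.} If a family of solutions of
  \eqref{eq:main} depends on arbitrary functions of $n-2$ variables, then there
  are exactly two such functions, and a generic member satisfies an admissible
  constraint \eqref{eq:h} (Theorem~\ref{thm:main}). This is the principal
  result of the paper.
\item \emph{There are no higher conditional symmetries.} An equation of any
  order in involution with \eqref{eq:main} is an admissible linear constraint
  of first order (Corollary~\ref{cor:single}).
\item \emph{The classification in $3+1$ dimensions.} Families with arbitrary
  functions of two variables consist of solutions of four explicit kinds
  (Theorem~\ref{thm:list}). For the sine-Gordon, $\phi^4$ and Tzitz\'eica
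  equations only two occur: solutions with a Lie point symmetry, and solutions
  constant along the rays of a family of null hyperplanes.
\end{enumerate}
Families in $3+1$ dimensions whose arbitrary functions all have one argument
are not classified here (\S\ref{sec:status}).

\subsection{Relation to previous work}
Adjoining an equation in involution is the method of Darboux. In two variables
Lie \cite{Lie} showed that it integrates $u_{xy}=F(u)$ only for exponential
$F$. An extension of the method to more variables is studied in \cite{Par}. For
the general theory of constraints see \cite{SSY,Kru}, and for their
interpretation as generalised conditional symmetries see \cite{FL,Zh,KP}. Work
on \eqref{eq:main} has concerned constraints of a prescribed form, mostly of
first order \cite{FSS,ZTP,K}; the general conditional symmetry in higher
dimensions is proposed as a problem in \cite{Yeh}. We know of no earlier bound
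on the order of a constraint for \eqref{eq:main}.

The four kinds of solution in Theorem~\ref{thm:list} all appear in \cite{K},
where first-order constraints are analysed for $q_0=0$ and the twisting
spacelike case is left open. What the theorem adds is that constraints of
arbitrary order give nothing else. To state it without exceptions we include a
short derivation of the first-order list. Its twisting case is a statement of
Herglotz--Noether type; for timelike rigid flows see \cite{WE,Hu}.

Several ideas are borrowed. Resonances as an obstruction to hidden structure
come from Zakharov and Schulman \cite{ZS}, and the interaction of linearised
waves is a standard tool in inverse problems \cite{LUW}.
Lemma~\ref{lem:inter}(a) is a case of the integrability of characteristics
\cite{GQS,Gab}, and Lemma~\ref{lem:inter}(b) is analogous to the
Bertrand--Darboux condition on a potential. The frame in \S\ref{sec:lines} is
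that of Kerr's theorem \cite{PR}.

\subsection{Conventions and terminology}
The metric has signature $(+,-,\dots,-)$, $D_\mu$ are the total derivatives,
$\xi_\mu$ is the symbol of $D_\mu$, and $Q(\xi)=\xi\cdot\xi$. Two subvarieties
of the complex quadric $Q=0$ are \emph{orthogonal} if $\xi\cdot\eta=0$ for all
$\xi$ in one and all $\eta$ in the other. A vector field $X$ \emph{twists} if
it is not proportional to a gradient. All data are analytic and all statements
are local. Results quoted from the literature are marked \Qm.

\section{Families and their linearisation}\label{sec:fam}
\begin{definition}
A \emph{family of solutions} is a sequence $\cS=(\cS_k)_{k\ge0}$ of connected
real-analytic submanifolds of the jet spaces $J^k$ such that:
\begin{enumerate}
\item[(i)] $\cS_0$ projects submersively to space-time, and each projection
  $\cS_{k+1}\to\cS_k$ is a surjective submersion;
\item[(ii)] the total derivatives of a function vanishing on $\cS_k$ vanish on
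  $\cS_{k+1}$;
\item[(iii)] equation \eqref{eq:main} holds on $\cS_2$.
\end{enumerate}
Its \emph{members} are the analytic functions whose jets lie in $\cS$.
\end{definition}
These are the regular formally integrable systems containing \eqref{eq:main}.
An analytic system of constraints takes this form, near generic points, after
its integrability conditions have been added \cite{BCG}. For large $k$,
$\dim\cS_k$ is a polynomial with leading term $\ell k^d/d!$, and in Cartan's
terminology the family \emph{depends on $\ell$ functions of $d$ variables}. The
whole equation has $d=n-1$, and every smaller family has $d\le n-2$.

We say that a \emph{generic member} has some property if there is an open dense
subset of $\cS_\infty=\varprojlim\cS_k$ such that every member with jets in this
subset has the property locally, on an open dense part of its domain.

\begin{theorem}[maximal families]\label{thm:main}
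Let $n\ge4$ and $F''\not\equiv0$, and let $\cS$ depend on $\ell$ functions of
$d=n-2$ variables. Then $\ell=2$, and a generic member of $\cS$ satisfies an
admissible constraint \eqref{eq:h}.
\end{theorem}
The coefficients $X,q,q_0$ may vary from member to member. For example, the
fields of a moving source in \cite{K}, for all worldlines together, satisfy no
common constraint \eqref{eq:h}.

\paragraph{The linearised system.}
Fix a point of $\cS_\infty$. Let $\K_0$ be the field of germs at this point of
complex-valued meromorphic functions of finitely many jet variables on $\cS$,
and let $\K$ be its algebraic closure. Let $M$ be the $\K$-space spanned by the
differentials of these functions modulo the $dx^\mu$, and let $\vd:\K\to M$ be
the differential; it is the variation of a quantity within the family. The
$D_\mu$ act on $\K$ and on $M$, and they commute with $\vd$. Put
\[
  e=\vd u,\qquad V=F'(u),\qquad L=\Box-V,\qquad \phi=\vd V=F''e .
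\]
Here and below $F''$ stands for $F''(u)$, a nonzero element of $\K$.

Let $I$ be the left ideal of operators in $\K[D_0,\dots,D_{n-1}]$ that
annihilate $e$; it contains $L$. The derivatives of $e$ of order at most $k$
span a space of dimension $\dim\cS_k-n$. Hence the ideal $\gr I$ of principal
symbols defines a subscheme of the quadric $Q=0$ in $\mathbb P^{n-1}$, of
dimension $d-1$ and degree $\ell$. From now on $d=n-2$. The components of top
dimension then form a divisor on the quadric, the \emph{characteristic divisor}
\[
  \cC=\sum m_C\,C .
\]
It is invariant under the automorphisms of $\K$ over $\K_0$ and under complex
conjugation, which we extend to $\K$.

\paragraph{Localisation at a component.}
For a component $C$, let $\cO_C$ be the graded ring of fractions in $\xi$ whose
denominators are homogeneous and do not vanish identically on $C$. Choose
$f\in\cO_C$ of degree one such that $(Q,f)$ is the ideal of $C$. Put
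$\K(C)=\cO_C/(Q,f)$ and $m=m_C$, so that $\cO_C\gr I=(Q,f^m)$. Let $\cE_C$ be
the ring of formal series $\sum_{j\le j_0}p_j$, with $p_j\in\cO_C$ of degree
$j$, under the product
\begin{equation}\label{eq:leib}
  p\circ p'=\sum_\gamma\frac1{\gamma!}\,\partial_\xi^\gamma p\;D^\gamma p' .
\end{equation}
We use the basic facts of algebraic microlocalisation \cite{vdE},
\cite[\S4]{AWZ}. \Qm
\begin{enumerate}
\item[(M1)] An element of $\cE_C$ whose principal symbol does not vanish
  identically on $C$ is invertible.
\item[(M2)] The ideal $\cE_CI$ contains an element $P$ with principal symbol
  $f^m$. For any such $P$, each element of $\cE_CI$ of order $j$ has the form
  $RL+AP$, with $R$ of order $\le j-2$ and $A$ of order $\le j-m$.
\item[(M3)] The order filtration of $M_C=\cE_C/\cE_CI$ is separated, and
  $\gr M_C=\cO_C/(Q,f^m)$. The image of $e$ has symbol $1$.
\end{enumerate}
From now on $e$, $\phi$ and $\vd$ take values in $N=\bigoplus_CM_C$, or in one
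summand when this is indicated. An element of $\K$ is \emph{rigid} if its
variation vanishes in $N$. The rigid elements form a differential subfield.
Informally, they depend only on arbitrary functions of fewer than $n-2$
variables.

Sections \ref{sec:inter}--\ref{sec:lines} prove the following statement, from
which Theorem~\ref{thm:main} is deduced in \S\ref{sec:proof}.

\begin{proposition}\label{prop:key}
There is an operator $X+q$, $X=X^\mu D_\mu\ne0$, with real rigid coefficients
in $\K_0$, such that $(X+q)e=0$ in $N$. The divisor $\cC$ is the hyperplane
section $X^\mu\xi_\mu=0$, with multiplicity one.
\end{proposition}

\section{The interaction equation}\label{sec:inter}
Let $\cH=2\xi^\mu D_\mu$, where $D_\mu\xi=0$. This is the derivative along null
geodesics. Tensor products in this section are over $\K$.

We begin with an observation. Let $Z$ be an irreducible subvariety of the
quadric whose ideal is preserved by $\cH$, and let $C'$ be a component of $\cC$
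not orthogonal to $Z$. Then, for $w\in\K(Z)$ of degree one,
\begin{equation}\label{eq:inj}
  \cH+w\ \text{ is injective on }\ M_{C'}\otimes\K(Z).
\end{equation}
Indeed, filter by the order in $M_{C'}$ and write $\eta$ for the covector on
$C'$. On $\gr M_{C'}\otimes\K(Z)$ the operator acts as multiplication by
$2\xi\cdot\eta$. This space has a finite filtration with quotients isomorphic
to $\K(C')\otimes\K(Z)$. The latter is a domain, because $\K$ is algebraically
closed, and $\xi\cdot\eta\ne0$ in it.

\begin{lemma}[interaction equation]\label{lem:inter}
Let $C$ be a component of $\cC$, let $f,m,P$ be as above, and put
$f^\mu=\partial f/\partial\xi_\mu$.
\begin{enumerate}
\item[(a)] $\cH f=\lambda Q+\alpha f$ for some $\lambda,\alpha\in\cO_C$.
\item[(b)] If a component $C'$ is not orthogonal to $C$, there is
  $B\in M_{C'}\otimes\K(C)$, of degree $-1$ in $\xi$, such that
  \begin{equation}\label{eq:inter}
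    (\cH-\alpha)B=(f^\mu D_\mu+\lambda)\,\phi .
  \end{equation}
\item[(c)] Suppose in addition that $m=1$ and that $P=X+q$ is a differential
  operator. Then, in $M_{C'}$, the form $\vd X^\mu\,\xi_\mu$ vanishes on $C$,
  and $\vd X=0$ implies $\vd q=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (M2),
\begin{equation}\label{eq:comm}
  [L,P]=RL+AP,
\end{equation}
with $R$ of order $\le m-1$ and $A$ of order $\le1$. The principal symbols give
$mf^{m-1}\cH f\in(Q,f^m)$. Since $\cO_C/(Q)$ is a domain, this proves (a). As
$Q,f^m$ is a regular sequence, the symbols of $R$ and $A$ are
$m\lambda f^{m-1}$ and $m\alpha$ modulo $(Q,f^m)$.

Let $\mathcal N$ be the space of series with terms in $M_{C'}\otimes\cO_C$,
filtered by the degree in $\xi$ alone. Formula \eqref{eq:leib} makes it a
bimodule over $\cE_C$, and $\vd:\cE_C\to\mathcal N$ is a derivation. Put
$\cJ=\mathcal NL+\mathcal NP$. Then
\[
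  \gr(\mathcal N/\cJ)=M_{C'}\otimes\cO_C/(Q,f^m).
\]
To see this, suppose that the top terms of $\beta_1L+\beta_2P$ cancel. The
symbols of $(\beta_1,\beta_2)$ are then a multiple of $(-f^m,Q)$. Subtracting
the same multiple of the identity $(L-A)P-(P+R)L=0$ lowers the orders.

Apply $\vd$ to \eqref{eq:comm}. Since $\vd L=-\phi$, we get
\[
  [L,\vd P]-A\,\vd P\equiv[\phi,P]-R\phi\pmod\cJ .
\]
The right side has order $\le m-1$, and its symbol in that order is
$-mf^{m-1}(f^\mu D_\mu+\lambda)\phi$.

Suppose that the class of $\vd P$ has order $j\ge m-2$ and symbol $f^iB$, where
$i<m$ and $B\neq0$ on $C$. In order $j+1$ the left side has the symbol
\[
  f^i\bigl(\cH+(i-m)\alpha\bigr)B\pmod{f^{i+1}},
\]
which is nonzero by \eqref{eq:inj}. Hence $j=m-2$ and $i=m-1$, and $-B/m$
solves \eqref{eq:inter}. If instead the class of $\vd P$ has order less than
$m-2$, the right side of \eqref{eq:inter} vanishes and we take $B=0$. This
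proves (b). In both cases $\vd P$ has order $\le m-2$ modulo $\cJ$, which for
$m=1$ gives (c).
\end{proof}

In words: $B$ is the change in the constraint caused by a change $\phi$ of the
potential. It satisfies a transport equation along null geodesics, and it is
also a rational function of their direction.

\begin{lemma}[poles]\label{lem:poles}
Suppose that $C$ is normal and that $f,\lambda,\alpha$ are polynomials. If $B$
has a pole along a prime divisor $Z\subset C$, then $Z$ is orthogonal to $C'$.
\end{lemma}
\begin{proof}
Write $B=t^{-j}c$, where $t$ is a local equation of $Z$, $j\ge1$ and
$c|_Z\ne0$. The right side of \eqref{eq:inter} is regular. The coefficient of
$t^{-j-1}$ therefore gives $\cH t|_Z=0$, and that of $t^{-j}$ gives
$(\cH+w)\,c|_Z=0$ for some $w\in\K(Z)$. Now apply \eqref{eq:inj}.
\end{proof}

\section{The characteristic divisor}\label{sec:div}
A component $C$ spans at least a hyperplane unless it is an isotropic linear
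space, in which case $n=4$ and $C$ is a line. If $C$ is not a line, it is
orthogonal to at most one point, and for $n=4$ that point is not null. Thus
\begin{equation}\label{eq:nonorth}
  \text{if $C$ is not a line, it is orthogonal to no component of $\cC$ and to
  no divisor in one.}
\end{equation}

\begin{proposition}\label{prop:div}
Either $\cC$ is an irreducible hyperplane section with multiplicity one, or
$n=4$ and the support of $\cC$ consists of two conjugate lines.
\end{proposition}
\begin{proof}
Let $C,C'$ be non-orthogonal, and take symbols in $M_{C'}$ in \eqref{eq:inter}.
The right side has order $\le1$, so $B$ has order $\le0$, and its symbol $B_0$
satisfies
\begin{equation}\label{eq:res}
  2(\xi\cdot\eta)\,B_0=F''f^\mu(\xi)\,\eta_\mu
  \quad\text{in }\gr M_{C'}\otimes\K(C).
\end{equation}
Let $\xi$ be the generic point of $C$, with field of definition $k$. Consider
\[
  \Theta(\eta)=\frac{f^\mu(\xi)\,\eta_\mu}{\xi\cdot\eta},
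\]
a rational function of $\eta$ over $k$. By \eqref{eq:res}, it is regular at all
points of the scheme $\cC_k$ that lie over the generic point of $C'$.

Suppose that $C$ is not a line. By \eqref{eq:nonorth} the last statement holds
for every $C'$. The remaining points of codimension one of $\cC_k$ are the
divisors defined over $\K$, and $\xi\cdot\eta$ vanishes on none of them, again
by \eqref{eq:nonorth}. A divisor on a smooth variety is Cohen--Macaulay, so
$\Theta$ is regular on $\cC_k$. The divisor $\cC$ is ample, hence
$H^1(\cO(-\cC))=0$ on the quadric, and regular functions on $\cC_k$ are
constant. Therefore the linear form
\begin{equation}\label{eq:form}
  f^\mu(\xi)\,\eta_\mu-\Theta\;\xi\cdot\eta
\end{equation}
vanishes on the scheme $\cC_k$. It is nonzero, since $df$ and $dQ$ are
independent at $\xi$. So $\cC$ is contained in a hyperplane section. Such a
section is reduced, and it is irreducible unless it is a pair of lines. This
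gives the first alternative.

Suppose now that all components are lines. If two of them, $C$ and $C'$, belong
to the same ruling, they are skew, and no point of $C'$ is orthogonal to $C$.
As before, $\Theta$ is constant on $C'$, so \eqref{eq:form} vanishes on $C'$. It
also vanishes on $C$, which is impossible because the two lines span
$\mathbb P^3$. Hence each ruling contains at most one component. Conjugation
exchanges the rulings, so each contains exactly one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} in the irreducible case]
Let $\cC=C$ be the section $f=X^\mu\xi_\mu=0$, with one coefficient $X^\mu$
equal to $1$. By the invariance of $\cC$, the $X^\mu$ are real and lie in
$\K_0$. The quadratic form $\cH f$ vanishes on $C$, so we may take $\lambda$
and $\alpha$ to be polynomials. The variety $C$ is a quadric of rank at least
three, hence normal.

Apply Lemma~\ref{lem:inter} with $C'=C$. By Lemma~\ref{lem:poles} and
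\eqref{eq:nonorth}, $B$ has no poles. Since it has degree $-1$, it vanishes.
Thus $(X+\lambda)\phi=0$, that is, $(X+q)e=0$ with $q=\lambda+X\ln F''$. By
Lemma~\ref{lem:inter}(c), $\vd X$ is proportional to $X$, and so vanishes by
the normalisation. Then $\vd q=0$ as well.
\end{proof}

\section{A pair of lines: families of light rays}\label{sec:lines}
It remains to treat two conjugate lines $C_\pm$ in dimension four. Their common
point is a real null direction. Here $B$ may have a pole, the multiplicities
are not yet known, and the light rays may depend on the solution. We write
$M_\pm$ for $M_{C_\pm}$. Every formula below has a complex conjugate, in which
$M_+$ and $M_-$ are exchanged.

\subsection{The frame}
In the coordinates $w=(t-z)/2$, $v=(t+z)/2$, $\zeta=(x+iy)/2$ we have
$\Box=D_wD_v-D_\zeta D_{\bar\zeta}$. Write $\xi_Z$ for the symbol of a vector
field $Z$. After a rotation,
\[
  C_+=\{\xi_X=\xi_\delta=0\},\qquad C_-=\{\xi_X=\xi_{\bar\delta}=0\},
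\]
where, for some $Y\in\K_0$,
\[
  X=D_v-YD_\zeta-\bar YD_{\bar\zeta}+Y\bar YD_w,\qquad
  \delta=D_{\bar\zeta}-YD_w,\qquad \bar\delta=D_\zeta-\bar YD_w,\qquad
  \Delta=D_w .
\]
Then $Q=\xi_X\xi_\Delta-\xi_\delta\xi_{\bar\delta}$ and
$\cH=\xi_X\Delta+\xi_\Delta X-\xi_\delta\bar\delta-\xi_{\bar\delta}\delta$.
Since $\cH\xi_\delta=-\xi_\Delta\cH Y$, Lemma~\ref{lem:inter}(a) gives Kerr's
equations $XY=\delta Y=0$. With $\rho=\bar\delta Y$ and $\tau=\Delta Y$, direct
computation gives
\begin{gather}
  [X,\delta]=\bar\rho\,\delta,\qquad
  [X,\Delta]=\tau\bar\delta+\bar\tau\delta,\qquad
  [\delta,\Delta]=\tau\Delta,\qquad
  [\delta,\bar\delta]=(\rho-\bar\rho)\Delta,\notag\\
  \Box=(X-\bar\rho)\Delta-\delta\bar\delta=(X-\rho)\Delta-\bar\delta\delta,
  \label{eq:box}\\
  X\rho=\rho^2,\qquad X\tau=\rho\tau,\qquad
  \delta\rho=(\rho-\bar\rho)\tau,\qquad
  \delta\bar\tau=\Delta\bar\rho+\tau\bar\tau .\label{eq:np}
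\end{gather}
The last line is obtained by applying the commutators to $Y$ and $\bar Y$. The
rays twist if and only if $\rho\ne\bar\rho$. Varying Kerr's equations gives
\begin{equation}\label{eq:dY}
  (X-\rho)\,\vd Y=(\delta-\tau)\,\vd Y=0 .
\end{equation}
By (M1), $\delta$ plus any function is invertible on $M_-$. Hence $\vd Y=0$ in
$M_-$.

A superscript $X$ denotes the kernel of $X$. The field $\K^X$ is algebraically
closed. By the usual Wronskian argument, vectors killed by $X$ that are
independent over $\K^X$ remain independent over $\K$. Put
\[
  (r,s,\Sigma)=(\rho,\ \bar\rho,\ 1/\rho-1/\bar\rho)\ \text{ if }\rho\ne0,
  \qquad (r,s,\Sigma)=(1,\ v,\ 0)\ \text{ if }\rho=0 .
\]
In both cases $s$ is a coordinate along the rays, $\partial_s=\bar r^{-2}X$ and
$\bar r/r=1+\Sigma s$. The functions $\Sigma$ and $\tau_0=\tau/r$ lie in
$\K^X$. The fields
\[
  \delta_0=\delta/\bar r,\qquad \bar\delta_0=\bar\delta/r,\qquad
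  \Delta_0=\Delta-\bar s\,\tau_0\bar\delta_0-s\,\bar\tau_0\delta_0
\]
commute with $X$, annihilate $v$, and satisfy
\begin{equation}\label{eq:zero}
  \bar\delta_0s=\Sigma\bar\tau_0s^2,\qquad
  [\bar\delta_0,\delta_0]=\Sigma\Delta_0 .
\end{equation}
If $\rho\neq0$, then $X(1/s)=-1$, so $\delta_0s$ and $\Delta_0s$ lie in
$\K^Xs^2$.

Let $\cR=\K^X(v)=\K^X(s)$ be the field of functions rational along the rays.
The $D_\mu$ preserve $\cR$ and $N^X\otimes_{\K^X}\cR$. Unless another point is
named, degrees and symbols $O(\cdot)$ refer to Laurent expansions at
$s=\infty$.

\subsection{The variation of the potential}
\begin{lemma}\label{lem:poly}
In $M_-$ we have $\phi=r\bar r\,p$ for a polynomial $p\in M_-^X[s]$.
\end{lemma}
\begin{proof}
Take $C=C_+$, $C'=C_-$ and $f=\xi_\delta$. Then $\lambda=-\tau$ and
$\alpha=\rho\xi_\Delta-\tau\xi_{\bar\delta}$. The coordinate
$\epsilon=\xi_{\bar\delta}/\xi_\Delta$ on $C_+$ satisfies $X\epsilon=0$ and
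$\delta\epsilon=-\bar\rho$, and \eqref{eq:inter} reads
\[
  \bigl(X-\rho-\epsilon(\delta-\tau)\bigr)(\xi_\Delta B)=(\delta-\tau)\phi .
\]
The only point of $C_+$ orthogonal to $C_-$ is $\epsilon=0$. By
Lemma~\ref{lem:poles}, $\xi_\Delta B$ is a finite sum
$\sum_{j\ge1}c_j\epsilon^{-j}$. Comparing coefficients, and inverting
$\delta-\tau$ in the constant term, we find
\[
  c_1=-\phi,\qquad (X-\rho-j\bar\rho)\,c_j=(\delta-\tau)\,c_{j+1}\quad(j\ge1).
\]
If $\rho=0$, descending induction shows that each $c_j$ is a polynomial in $v$.
If $\rho\ne0$, the recursion becomes
\[
  (s\partial_s-j)(c_j/\rho)=(\delta_0-\tau_0)(c_{j+1}/\rho).
\]
Since $\delta_0$ preserves $s^{j+1}M_-^X[s]$, descending induction gives
$c_j/\rho\in s^jM_-^X[s]$.
\end{proof}

\subsection{The leading amplitude}
Let $\cE^j$ be the set of elements of $\cE_{C_-}$ of order $\le j$, and put
\[
  \Lambda=\sum_{j\ge0}\cE^0X^je\subset M_-,\qquad W=\Lambda/\cE^{-1}\Lambda .
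\]
Write $[\,\cdot\,]$ for the class in $W$. By Lemma~\ref{lem:poly}, $\Lambda$ is
generated over $\cE^0$ by the finitely many coefficients of $p$. The orders of
its elements are therefore bounded above, so $W\ne0$. Since $X$ preserves
$\Lambda$ and $\cE^{-1}\Lambda$, it follows that $[e]\ne0$.

The field $\bar\delta$ also preserves both spaces. Indeed, \eqref{eq:box} gives
$\delta\bar\delta e\in\cE^1\Lambda$, so $\bar\delta e\in\Lambda$, and
$\bar\delta X=(X-\rho)\bar\delta$ extends this to all $X^je$. Consequently
$\delta^{-1}X$ and $\delta^{-1}\bar\delta$ act on $W$ as zero. Thus $W$ is a
vector space over the function field $\K(\varkappa)$ of $C_-$, where
$\varkappa$ is the symbol of $\delta_0^{-1}\Delta_0$. Note that $\varkappa$ is
transcendental over $\K$ and commutes with $X$.

Factor $[p]=\pi\psi$, where $\pi\in\K^X[s]$ and where $\psi\in W^X[s]$ vanishes
at no $s\in\K^X$. Put $H=r\pi/F''$, so that $[e]=\bar rH\psi$.

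\begin{lemma}[transport]\label{lem:transport}
The function $a=(1+\Sigma s)\,\partial_s\ln H$ lies in $\K^X$, and
\[
  \bar\delta_0a=\bar\tau_0a,\qquad a\,\bar\delta\rho=0 .
\]
\end{lemma}
\begin{proof}
Modulo operators that preserve $\Lambda$, we have
$L\equiv\Delta(X-\bar\rho)-\delta(\bar\delta-\bar\tau)$. On $W$ the operator
$\delta^{-1}\Delta$ acts as $(\varkappa+\bar\tau_0s)/\bar r$. By \eqref{eq:np},
\[
  (X-\bar\rho)\circ\bar r=\bar rX,\qquad
  (\bar\delta-\bar\tau)\circ\bar r=r\bar r\,(\bar\delta_0-\bar\tau_0).
\]
The field $\bar\delta_1=\bar\delta_0-\Sigma\bar\tau_0s^2\partial_s$ annihilates
$s$ and commutes with $\partial_s$. In terms of it, $\delta^{-1}Le=0$ becomes
\begin{equation}\label{eq:T}
  (\varkappa U+U'+\bar\tau_0)(H\psi)=0,\qquad
  U=(1+\Sigma s)\,\partial_s,\quad U'=\bar\tau_0s\,\partial_s-\bar\delta_1 .
\end{equation}
With $a'=U'\ln H$ this says
\[
  (\varkappa a+a')\,\psi=-(\varkappa U+U'+\bar\tau_0)\,\psi .
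\]
The right side is a polynomial in $W^X[s]$ of degree at most $\deg\psi$.
Comparing coordinates in a basis of $W^X$ gives
$\varkappa a+a'\in\cR(\varkappa)$, hence $a,a'\in\cR$. These functions have no
finite poles, because $\psi$ has no zeros, and they are bounded at infinity. So
$a,a'\in\K^X$.

Finally, $[U,U']=(\bar\tau_0+s\,\bar\delta_0\Sigma)\,\partial_s$. Applying this
to $\ln H$ gives
\[
  (1+\Sigma s)\,\bar\delta_0a=(\bar\tau_0+s\,\bar\delta_0\Sigma)\,a .
\]
Hence $\bar\delta_0a=\bar\tau_0a$ and
$a(\bar\delta_0\Sigma-\Sigma\bar\tau_0)=0$. For $\rho\ne0$ the last bracket
equals $\bar\delta_0(1/\rho)$, by \eqref{eq:zero}.
\end{proof}

\subsection{The rays are rigid}
\begin{lemma}\label{lem:rigid}
We have $\bar\delta\rho=0$, and $Y$ is rigid. If $\rho\ne\bar\rho$, then
$X/(\bar\rho-\rho)$ is a conformal Killing vector.
\end{lemma}
\begin{proof}
Suppose that $\bar\delta\rho\ne0$. Then $\rho\neq\bar\rho$ by \eqref{eq:np}, so
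$\rho=1/(v_+-v)$ and $\bar\rho=1/(v_--v)$ with distinct $v_\pm\in\K^X$. We
derive a contradiction in three steps.

\emph{The form of $F''$.} By Lemma~\ref{lem:transport}, $a=0$, so $H\in\K^X$
and $F''=\rho\,\pi(\bar\rho)/H$. As a function of $v$, $F''$ therefore vanishes
at infinity, has poles only at $v_\pm$, and has at most a simple pole at $v_+$.
It is real, so
\[
  F''=A\rho+\bar A\bar\rho,\qquad 0\neq A\in\K^X .
\]

\emph{The form of $V$.} In $M_-$ the element $e=\rho\bar\rho\,p/F''$ is
rational along the rays, and so $Ve=\Box e$ shows that $V\in\cR$. At $v=v_+$,
$e$ is regular, and it is nonzero because $[e]=sH\psi$. At that point
$\delta e$ is regular, while $\Delta e$ and $\bar\delta\delta e$ have at most
simple poles. Since $(X-\rho)\circ\rho=\rho X$, formula \eqref{eq:box} shows
that $\Box e$, and hence $V$, has at most a simple pole at $v_+$. By
conjugation the same holds at $v_-$. That is, $V=V_1s+O(1)$ with $V_1\in\K^X$.

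\emph{The variation of $V$.} By the conjugate of \eqref{eq:dY}, in $M_-$ we
have
\[
  \vd\bar Y=sy,\qquad Xy=0,\qquad (\bar\delta_0-\bar\tau_0)\,y=0 .
\]
Since $\vd Y=0$, we have $\vd X=-sy\,\delta$ and
$\vd s=\delta(sy)=s^2\delta_0y+s(\delta_0s)y$. It follows that the derivation
\[
  \vd-sy\,\delta_0-(\delta_0y)\,X
\]
annihilates $s$ and maps $\K^X$ into $M_-^X$. So it does not raise degrees.
Write $\delta_0s=\kappa s^2$; here $\kappa\ne0$, because $\delta\bar\rho\ne0$.
Then
\[
  \phi=\vd V=\kappa V_1y\,s^3+\delta_0(V_1y)\,s^2+O(s).
\]
On the other hand, $[\phi]=F''sH\psi$ has degree $2+\deg\psi$. Hence $V_1\ne0$.

All Laurent coefficients of $\phi$ lie in $\Lambda$. Thus $y$ and $\delta_0y$
lie in $\Lambda$, and so $y\in\cE^{-1}\Lambda$. Therefore $\deg\psi=0$ and
\[
  H\psi=h\,[\delta_0y]\ne0,\qquad h=V_1/\bar A .
\]
Equation \eqref{eq:T} now reads
$(\bar\delta_0-\bar\tau_0)\bigl(h[\delta_0y]\bigr)=0$. Using
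$(\bar\delta_0-\bar\tau_0)y=0$, $[y]=0$ and \eqref{eq:zero}, we get
\[
  (\bar\delta_0h+h\Sigma\varkappa)\,[\delta_0y]=0 .
\]
This is impossible, since $h\Sigma\ne0$ and $\varkappa$ is transcendental over
$\K$. Hence $\bar\delta\rho=0$.

Varying $\delta\delta\bar Y=\delta\bar\rho=0$ in $M_-$, where $\vd Y=0$, gives
$\delta^2\vd\bar Y=0$. So $\vd\bar Y=0$ in $M_-$, and by conjugation $Y$ and
$\bar Y$ are rigid.

For the last statement put $\chi=\bar\rho-\rho$. From \eqref{eq:np},
\[
  X\ln\chi=\rho+\bar\rho,\qquad \delta\ln\chi=\tau,\qquad
  \bar\delta\ln\chi=\bar\tau .
\]
Applying $[\delta,\bar\delta]$ to $\ln\chi$ gives
$-\Delta\chi=\delta\bar\tau-\bar\delta\tau=\Delta\chi$, so $\Delta\chi=0$. Also
\begin{equation}\label{eq:HX}
  \cH\xi_X=-(\rho+\bar\rho)\,Q
  +\xi_X\bigl((\rho+\bar\rho)\xi_\Delta-\tau\xi_{\bar\delta}
  -\bar\tau\xi_\delta\bigr).
\end{equation}
The bracket equals $\cH\ln\chi$. Thus
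$\cH(\xi_X/\chi)=-(\rho+\bar\rho)Q/\chi$, which is the conformal Killing
equation.
\end{proof}

\subsection{The first-order operator}
\begin{proof}[Proof of Proposition~\ref{prop:key} for a pair of lines]
We claim that $\phi$ and the four elements $D_\mu\phi$ are linearly dependent
over $\K$ in $N$. Suppose that they are independent. By Lemma~\ref{lem:poly}
and its conjugate, these elements and $\Box\phi$ lie in $N^X\otimes\cR$. The
equation $L(\phi/F'')=0$ expresses $\Box\phi$ as a linear combination of them,
and its coefficients must then lie in $\cR$. Hence
\[
  D_\mu\ln F''\in\cR,\qquad V\in\cR .
\]
From now on we work in $M_-$. Put
\[
  \tilde\Box=(r\bar r)^{-3/2}\,\Box\,(r\bar r)^{1/2},\qquad
  \tilde V=\frac V{r\bar r},\qquad
  g=\frac{(r\bar r)^{1/2}}{F''}=(1+\Sigma s)^{1/2}\,\frac H\pi .
\]
Then $\tilde\Box(gp)=\tilde Vgp$, and $p=\vd\tilde V$ because $Y$ is rigid. We
show that the polar part of $\tilde V$ at $s=\infty$ has rigid coefficients.

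We use the following remark. Let $\sigma$ be an affine function of $s$, let
$\theta=\sigma\partial_\sigma$, and let $Z$ be a vector field that annihilates
$\sigma$ and commutes with $\theta$. If $\omega$ is a closed $1$-form with
$\omega(\theta),\omega(Z)\in\cR$ and $\omega(\theta)=O(1)$, then
$\omega(Z)=O(1)$. This follows from $\theta\,\omega(Z)=Z\,\omega(\theta)$.

\emph{Twisting rays.} Take $\sigma=1+\Sigma s$. Then
$\theta=X/(\bar\rho-\rho)$ is the conformal Killing vector of
Lemma~\ref{lem:rigid}, with conformal factor
$\lambda=-\theta\ln(\rho\bar\rho)$. The conformal covariance
$\Box(\theta+\frac12\lambda)=(\theta+\frac32\lambda)\Box$ says that
$\tilde\Box$ commutes with $\theta$.

Complete $\theta$ to a frame by the fields $Z-(Z\ln\sigma)\theta$, where
$Z=\Delta_0,\delta_0,\bar\delta_0$. They annihilate $\sigma$ and commute with
$\theta$, so in this frame the coefficients of $\tilde\Box$ lie in $\K^X$. By
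Lemma~\ref{lem:transport}, $\theta\ln g=O(1)$. By the remark, all frame
derivatives of $\ln g$ are $O(1)$. Hence $g^{-1}\tilde\Box g$ does not raise
degrees, and $\tilde V=O(1)$.

\emph{Twist-free rays.} Now $\Sigma=0$, the functions $r$, $s$, $g$ are real,
and $\delta_0s=\bar\delta_0s=0$. Write $\Delta_0s=\kappa s^2$, with $\kappa=0$
if $\rho=0$, and put $\Delta_1=\Delta_0-\kappa s^2\partial_s$. By
\eqref{eq:box},
\[
  \tilde\Box=\partial_s\circ\bigl(\Delta_1
  +s(\tau_0\bar\delta_0+\bar\tau_0\delta_0)+\kappa s^2\partial_s+\kappa s\bigr)
  -\delta_0\bar\delta_0 .
\]
By Lemma~\ref{lem:transport}, $\partial_s\ln g=a-(\deg\pi)/s+O(s^{-2})$. So $a$
is real, and it satisfies both $\bar\delta_0a=\bar\tau_0a$ and
$\delta_0a=\tau_0a$. Varying these equations and using (M1) shows that $a$ is
rigid.

Conjugate $\tilde\Box$ by $e^{as}$. This means substituting $\partial_s+a$ for
$\partial_s$, and $Z+s\,Za$ for $Z=\Delta_1,\delta_0,\bar\delta_0$. The terms
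$as(\tau_0\bar\delta_0+\bar\tau_0\delta_0)$ cancel. What remains is
\[
  a_2s^2+a_1s+a_1's^2\partial_s+(\text{an operator that does not raise
  degrees}),
\]
with rigid $a_2,a_1,a_1'\in\K^X$. The remark applies with $\sigma=s$ and
$\omega=d\ln g-d(as)$, and we obtain
\[
  \tilde V=a_2s^2+\bigl(a_1+a_1'(\deg p-\deg\pi)\bigr)s+O(1).
\]

In both cases the polar part of $\tilde V$ is rigid. Since $\vd$ commutes with
$X$ and annihilates $s$, it acts on Laurent series term by term, and so
$p=\vd\tilde V=O(1)$. A bounded polynomial is constant, which means that
$(X-\rho-\bar\rho)\phi=0$ in $M_-$. By conjugation this holds in $N$. This
contradicts independence and proves the claim.

Thus a nonzero operator of order at most one annihilates $e$ in $N$. By (M1)
its symbol vanishes on both lines, so we may take it to be $X+q$. The function
$q=-Xe/e$ is unique, hence real and in $\K_0$. Since $\xi_X$ vanishes to first
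order on each line, both multiplicities equal one. The field $X$ is rigid by
Lemma~\ref{lem:rigid}. Finally $q$ is rigid by Lemma~\ref{lem:inter}(c),
applied with $(C,C')=(C_\pm,C_\mp)$.
\end{proof}

\section{From the linearisation to the constraint}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:key}, $\ell=\deg\cC=2$. Let $P=X+q$, and define
$q_0=-Pu$. Then $\vd q_0=-Pe=0$. So $h=Xu+qu+q_0$ vanishes on $\cS$, and its
coefficients are rigid.

The quadratic form $\cH(X^\mu\xi_\mu)$ vanishes on $\cC$. Hence
\begin{equation}\label{eq:o2}
  2D^{(\mu}X^{\nu)}=\lambda\,\eta^{\mu\nu}+\alpha^{(\mu}X^{\nu)}
\end{equation}
for unique $\lambda$ and $\alpha^\mu$, where $\eta^{\mu\nu}$ is the metric.
These coefficients are rigid. The operator
$[L,P]-\lambda L-\alpha^\nu D_\nu P$ has order at most one and annihilates $e$
in $N$. Its symbol therefore vanishes on $\cC$, and the operator equals
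$\beta P$ for some $\beta$. Its first-order terms give
\begin{equation}\label{eq:o1}
  \Box X^\mu+2D^\mu q=\alpha^\nu D_\nu X^\mu+q\,\alpha^\mu+\beta X^\mu ,
\end{equation}
so $\beta$ is rigid too. By \eqref{eq:o2} and \eqref{eq:o1}, the identity
$\Box h=0$ reduces to
\begin{equation}\label{eq:o0}
  (\lambda+q)\,F(u)-(qu+q_0)\,F'(u)=\gamma u+\gamma_0 ,
\end{equation}
where
\[
  \gamma=\alpha^\nu D_\nu q+\beta q-\Box q,\qquad
  \gamma_0=\alpha^\nu D_\nu q_0+\beta q_0-\Box q_0 .
\]
All coefficients in \eqref{eq:o0} are rigid, and $e\ne0$. Applying $\vd$
repeatedly, we find that every derivative of \eqref{eq:o0} with respect to $u$
holds as well.

The coefficients are finitely many real meromorphic functions on some $\cS_k$.
Restrict them to a member whose jet avoids their poles. They become analytic
functions of $x$ that satisfy \eqref{eq:o2} and \eqref{eq:o1}. Since $F$ is
analytic, they satisfy \eqref{eq:o0} identically in $u$. These three conditions
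are the terms of order two, one and zero of \eqref{eq:LDE}. The point of
$\cS_\infty$ fixed in \S\ref{sec:fam} was arbitrary, so the jets obtained in
this way form an open dense set.
\end{proof}

An equation $h(x,u,\partial u,\dots,\partial^mu)=0$ whose symbol is not
divisible by $Q$ is \emph{in involution} with \eqref{eq:main} if the pair has no
integrability conditions. This means that the pair defines a family for which
$\gr I$ is generated by $Q$ and the symbol of $h$. By the Mayer bracket
criterion \cite[\S1]{Kru} \Qm, it is equivalent to $\Box h-F'(u)h$ vanishing
modulo \eqref{eq:main}, $h$ and their derivatives of order at most $m+1$.

\begin{corollary}[no higher conditional symmetries]\label{cor:single}
Let $n\ge4$ and $F''\not\equiv0$. An equation of order $m\ge1$ in involution
with \eqref{eq:main} has $m=1$. Near its generic points it is equivalent to an
admissible constraint \eqref{eq:h}.
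\end{corollary}
\begin{proof}
The characteristic divisor has degree $2m$, so $m=1$. A complete intersection
has no embedded components. Hence $\gr M$ embeds in $\bigoplus\gr M_C$, and $M$
embeds in $N$. Rigid elements are therefore functions of $x$ alone, and the
hypersurface $\cS_1$ is given by \eqref{eq:h}.
\end{proof}

\section{The classification in $3+1$ dimensions}\label{sec:list}
\begin{theorem}[families with functions of two variables]\label{thm:list}
Let $n=4$ and $F''\not\equiv0$. A generic member of a family of solutions that
depends on arbitrary functions of two variables is of one of the following
kinds.
\begin{enumerate}
\item[(a)] It is invariant under a one-parameter group of Lie point symmetries
  of \eqref{eq:main}.
\item[(b)] It satisfies $b(\sigma)\cdot\nabla u=0$, where $b\cdot b=0$ and
  $\sigma(x)$ is defined by $b(\sigma)\cdot x+c(\sigma)=0$. Here $F$ is
  arbitrary.
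\item[(c)] After a shift of $u$, $F=cu^3$ and
  $(x-z(\sigma))\cdot\nabla u+u=0$, where $z$ is a curve and $\sigma(x)$ is
  defined by $(x-z(\sigma))^2=0$.
\item[(d)] After a shift of $u$, $F=Au+Bu\ln|u|$ and
  $b\cdot\nabla u+q(b\cdot x)\,u=0$, where $b$ is a constant vector and
  $(b\cdot b)\,q''=2qq'+Bq$.
\end{enumerate}
\end{theorem}
Conversely, each of these constraints solves \eqref{eq:LDE}, so it is in
involution with \eqref{eq:main} and defines such a family. Reduced equations
and explicit solutions are given in \cite{K}.

We first dispose of twisting non-null fields.

\begin{lemma}\label{lem:twist}
Let $X(x)$ be a real analytic, non-null, twisting solution of \eqref{eq:o2} in
dimension four. Then the $1$-form $\alpha$ is closed.
\end{lemma}
\begin{proof}
Complexify. A null line with direction
$k=\partial_v-a\partial_\zeta-b\partial_{\bar\zeta}+ab\,\partial_w$ is labelled
by $a$, $b$ and
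\[
  p=\zeta+av,\qquad \tilde p=\bar\zeta+bv,\qquad r=w+a\bar\zeta+b\zeta+abv .
\]
By \eqref{eq:o2}, a null line orthogonal to $X$ at one point stays orthogonal to
it. These lines therefore form a hypersurface $G(a,b,p,\tilde p,r)=0$. Let
$g(a,b)$ be the restriction of $G$ to the lines through a fixed point. Along a
given line, all partial derivatives of $g$ are polynomials in $v$, and
\[
  g_a=G_a+\tilde pG_r+vG_p,\qquad g_b=G_b+pG_r+vG_{\tilde p}.
\]
The curve $g=0$ is a plane section of the quadric of directions, so it is the
graph of a M\"obius function $b(a)$. Hence $2b'b'''=3b''^2$. This identity is
rational in $v$, so it holds for every $v$ with $g_b\ne0$.

The slope $b'=-g_a/g_b$ is not constant along a generic line. Otherwise the
plane spanned by $X$ and $k$ would be constant along it. By \eqref{eq:o2}, the
$2$-form $dX$ would then vanish on $k^\perp\cap X^\perp$ for an open set of null
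$k\perp X$. It would thus vanish on $X^\perp$, contrary to the twist.

Consider the totally null plane on which $b$, $\tilde p$ and $r-a\tilde p$ are
fixed. The lines of the hypersurface that lie in it form a curve in the
$(a,p)$-plane. If $G_p\equiv0$ on the hypersurface, these lines are parallel.
Otherwise $g_a$ vanishes at some finite $v$, where $g_b\ne0$. There $b'=0$, so
$b''=0$ and $g_{aa}=0$. This says that the curve satisfies $p''(a)=0$, so the
lines pass through one point.

In either case the restriction of the $1$-form $X$ to the plane is
$g_0\vartheta$, where $g_0$ is a function and $\partial_{(i}\vartheta_{j)}=0$.
Restricting \eqref{eq:o2} to the plane gives $\alpha=2\,d\ln g_0$ on it. So
$d\alpha$ vanishes on one family of totally null planes. Being real, it vanishes
on the other family too, and hence $d\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Theorem~\ref{thm:main}, the member satisfies an admissible constraint.
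Multiplying $h$ by a function $f$ multiplies $X,q,q_0,\lambda$ by $f$ and adds
$2\,d\ln f$ to $\alpha$. Put $\psi=q-\frac12\lambda$. Eliminating $\Box X$ from
\eqref{eq:o1} by means of the divergence and the trace of \eqref{eq:o2} gives,
as in \cite[Proposition~2.3]{K},
\begin{equation}\label{eq:star}
  2\,d\psi\equiv\psi\,\alpha-\tfrac12\,i_Xd\alpha\pmod X .
\end{equation}
If $\alpha=0$, then $\Box X=-\nabla\lambda$, and \eqref{eq:o1} reads
$2\nabla\psi=\beta X$. So if $\alpha=0$ and $\psi$ is constant, then $\beta=0$
and $h$ is the characteristic of a Lie point symmetry. This is case (a).

Differentiating \eqref{eq:o0} twice gives
\begin{equation}\label{eq:F2}
  (\lambda-q)F''=(qu+q_0)F''' .
\end{equation}
If $F'''\equiv0$, then $q=\lambda$. If not, \eqref{eq:F2} determines the triple
$(\lambda,q,q_0)$ up to a factor. In either case, $\lambda\not\equiv0$ implies
$\psi=\nu\lambda$ with a constant $\nu$.

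\emph{Twisting fields.} By Lemma~\ref{lem:twist} if $X$ is non-null, and by
Lemma~\ref{lem:rigid} if it is null, we may normalise $\alpha=0$. Then
$\nabla\psi$ is proportional to the twisting field $X$, so it vanishes. This is
case (a).

\emph{Twist-free fields.} By \eqref{eq:o2}, the hypersurfaces orthogonal to $X$
are totally umbilic. They are therefore pieces of hyperplanes, pseudospheres or
light cones \cite{ON,DB} \Qm. Write them as $\Phi(x,\sigma)=0$, where
\[
  \Phi=\tfrac12\bigl((x-z(\sigma))^2-R(\sigma)\bigr)\qquad\text{or}\qquad
  \Phi=b(\sigma)\cdot x+c(\sigma).
\]
Normalise $X=\nabla_x\Phi$, and denote $\partial_\sigma$ by a dot. Then
$\nabla\sigma=-X/\dot\Phi$. We have $\lambda=2$ in the first case and
$\lambda=0$ in the second, and
\[
  \alpha=-2\dot X/\dot\Phi
  =-2\,d\ln\dot\Phi+2(\ddot\Phi/\dot\Phi)\,d\sigma .
\]
Since $X\cdot X$ is constant on each leaf, \eqref{eq:star} integrates to
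\begin{equation}\label{eq:leaf}
  2\psi\,\dot\Phi+(X\cdot X)\,\ddot\Phi/\dot\Phi=C(\sigma).
\end{equation}
If $\psi=0$ and $X\cdot X\ne0$, this gives $d\alpha=0$, which is case (a). Four
cases remain.
\begin{itemize}
\item \emph{Quadrics, $\nu\ne0$.} By \eqref{eq:leaf}, $\dot\Phi^2$ is an affine
  function on each leaf. So $(\dot z\cdot x)^2$ is a multiple of $x\cdot x$, and
  $\dot z=0$. Then $\alpha=0$ and $\psi$ is constant, which is case (a).
\item \emph{Light cones, $\nu=0$.} Here $q=1$ and $\lambda=2$. By
  \eqref{eq:F2}, $q_0$ is constant, and a shift of $u$ makes it zero. Every term
  of \eqref{eq:o1} other than $\beta X$ is a multiple of $\dot z$, while $X$ is
  not, because $\dot z\cdot X=-\dot\Phi\neq0$. Hence $\beta=0$ and
  $\gamma=\gamma_0=0$. Then \eqref{eq:o0} reads $uF'=3F$, which is case (c).
\item \emph{Null hyperplanes, $q=0$.} Here $\gamma=0$, and the derivative of
  \eqref{eq:o0} gives $q_0=0$. This is case (b).
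\item \emph{Hyperplanes, $q\ne0$.} By \eqref{eq:F2}, after a shift of $u$ we
  have $q_0=0$ and $F''=B/u$ with $B\ne0$. Then \eqref{eq:o0} gives
  $F=Au+Bu\ln|u|$ and $\gamma=-Bq$.

  Suppose that the hyperplanes are not parallel, so that $\dot\Phi$ is a
  nonconstant affine function on each leaf. In affine coordinates on the leaves,
  $q$ is rational by \eqref{eq:leaf}. The form $\alpha$ has degree at most $-1$,
  and each $\partial_\mu$ lowers the degree of a rational function by at least
  one. By \eqref{eq:o1}, $\beta$ has degree at most $-2$, and then so does
  $\gamma/q$. This contradicts $\gamma/q=-B$.

  So we may take $b$ constant and $\sigma=b\cdot x$. Then $\alpha=0$,
  $q=q(\sigma)$ and $\beta=2q'$. The relation $\gamma=-Bq$ is the equation in
  case (d).\qedhere
\end{itemize}
\end{proof}

\section{Status of the statements and open problems}\label{sec:status}
\paragraph{Status.} No statement relies on machine computation. Besides
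standard algebraic geometry, the proof of Theorem~\ref{thm:main} quotes only
(M1)--(M3). Theorem~\ref{thm:list} also uses the classification of umbilic
hypersurfaces. The Mayer bracket criterion serves only to relate involution to
the determining equation. The results concern analytic families and their
generic members.

The hypothesis $F''\not\equiv0$ is necessary, since every constraint with
constant coefficients and symbol not divisible by $Q$ is in involution with
$\Box u=0$. The conclusion $\ell=2$ fails for smaller $d$: the lifted $N$-soliton
solutions of the sine-Gordon equation in \cite{K} contain $2N$ functions of one
variable.

\paragraph{Open.}
\begin{enumerate}
\item Families in $3+1$ dimensions whose arbitrary functions all have one
  argument, such as the Liouville field of a moving source in \cite{K}. Their
  characteristic variety is a finite set, so rationality in $\xi$ imposes no
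  condition, and interactions of higher order seem to be needed.
\item The case $n=3$, where the same difficulty arises for maximal families.
\item Curved backgrounds. Sections \ref{sec:inter} and \ref{sec:div} concern a
  single cotangent space, whereas \S\ref{sec:lines} uses flatness throughout.
\end{enumerate}

\section{Conclusion}
For a nonlinear wave equation in four or more dimensions, the interaction of
waves forces the characteristics of every maximal proper family of solutions to
lie in a hyperplane. As a result, constraints of arbitrary order and
nonlinearity give no such families beyond those obtained from the linear
determining equation of first order. In $3+1$ dimensions the only ones not due
to a Lie symmetry come from null hyperplanes, from light cones for the cubic
equation, and from separation of variables for the logarithmic equation.

\end{document}
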